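# A conformal proof of Walsh's loop space theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Walsh's theorem on H-space and $n$-fold loop space structures on the space of positive scalar curvature metrics on $S^n$. We replace pointwise positivity by positivity of the Yamabe quadratic form, which is additive under gluing. Configurations of little discs with positive complement then act on metrics by rescaling and insertion. No surgery theorem and no operad of trees is needed. As in Walsh's proof, the loop space assertion for the whole space, when $n\ge5$, uses Botvinnik's statement that concordance implies isotopy.

## 1. Introduction

Let $\mathcal R^+(S^n)$ be the space of metrics of positive scalar curvature (psc) on $S^n$, with the $C^\infty$ topology. Two psc metrics are *isotopic* if they lie in the same path component. They are *concordant* if they are the boundary values of a psc metric on $S^n\times[0,1]$ that is a product near the boundary.

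The main results of Walsh [W1] are:

1. For $n\ge3$, $\mathcal R^+(S^n)$ is homotopy equivalent to a subspace that is a homotopy commutative, homotopy associative H-space.
2. For $n=3$ or $n\ge5$, $\mathcal R^+(S^n)$ is weakly equivalent to an $n$-fold loop space.

His proof of the second result imports the following statement.

> $(C_n)$ Every psc metric on $S^n$ that is concordant to the round metric is isotopic to it.

For $n=3$ this holds because $\mathcal R^+(S^3)$ is path connected, by Marques [Mar, Corollary 1.1]. For $n\ge5$ it is a case of Botvinnik's Theorem B in [B1].

Let $\mathcal D$ be the little $n$-discs operad. We prove:

**Theorem.** *Let $n\ge3$. There are a subspace $X\subset\mathcal R^+(S^n)$ and a suboperad $\mathcal P\subset\mathcal D$ acting on $X$. The inclusion of $X$ is a homotopy equivalence, and each inclusion $\mathcal P(k)\subset\mathcal D(k)$ is a weak equivalence. Moreover:*

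* **(a)** *$X$ is a homotopy commutative, homotopy associative H-space, whose unit is isotopic to the round metric.*
* **(b)** *The component of the round metric in $\mathcal R^+(S^n)$ is weakly equivalent to an $n$-fold loop space. So is the union of the components that are invertible in $\pi_0$.*
* **(c)** *The product of any element of $X$ with its mirror image is concordant to the round metric.*
* **(d)** *If $(C_n)$ holds, then $\mathcal R^+(S^n)$ is weakly equivalent to an $n$-fold loop space.*

Thus both of Walsh's results follow, with the same appeal to Marques and Botvinnik that he makes.

**The status of $(C_n)$.** I do not prove $(C_n)$ for $n\ge5$. The journal version [W2] of Walsh's paper calls Botvinnik's statement a conjecture. It asserts the loop space theorem unconditionally for the round component and conditionally for the whole space. Botvinnik later posted a further proof [B2], but Ebert and Randal-Williams [ERW] still treat the statement as a conjecture. A reader who does not accept it should regard the second result for $n\ge5$ as conditional, here exactly as in [W2]. The Theorem as stated above does not depend on [B1] or [B2].

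**Earlier proofs.** Walsh uses the Gromov–Lawson construction in families (see [Ch, EF]) to build metrics with torpedoes, bulbs and heads. He indexes their connected sums by trees with edge lengths, obtaining an action of the Boardman–Vogt operad $W\mathcal D$. Walsh and Wraith [WW] follow the same strategy for intermediate curvatures. Frenck [F] constructs H-space structures for more general manifolds. Ebert and Randal-Williams [ERW] show that the invertible components form an infinite loop space when $n\ge6$. All these proofs rest on parametrised surgery, and I know of none that avoids it.

**What is new.** The contribution is the pair $(\mathcal P,X)$ and the resulting proof. The action is the usual little discs action on matrix-valued functions, so there is no coherence to arrange. Parametrised surgery is replaced by one Sobolev estimate (Lemma 3) and one calculation with $|y|^{2-n}$ (Lemma 4). Sections 2–4 prove everything except (c) and (d). Section 5 proves these, also without surgery.

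The conformal tools have a long history. The positivity criterion goes back to Kazdan–Warner [KW] and, with boundary, to Escobar [E]. Conformal connected sums and local flattening appear in Schoen–Yau [SY] and Kobayashi [K]. Lemma 2 is a variant of homotopy equivalences in [AB1, BR, AFH]. The existence of concordance inverses is due to Gajer [G]; see also [FK, Proposition 5.1]. Lemma 7 is due to Akutagawa–Botvinnik [AB2, Corollary B], and we include a short proof.

**Background used.** Besides textbook linear elliptic theory and differential topology, we use two general theorems.

* *Recognition principle* ([BV], [May, Theorem 13.1], with [S] for disconnected spaces). Let $\mathcal P\subset\mathcal D$ be a suboperad such that every $\mathcal P(k)\subset\mathcal D(k)$ is a weak equivalence. Then a $\mathcal P$-space whose monoid of path components is a group is weakly equivalent to an $n$-fold loop space. (The point-set hypotheses of the sources are met after applying the product-preserving functor $|\mathrm{Sing}(-)|$ to the operad and the space.)
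* *Palais's theorem* [P, Theorem 15]. A weak equivalence between open subsets of Fréchet spaces is a homotopy equivalence.

We also use the elementary *compression criterion*. An inclusion $Z'\subset Z$ is a weak equivalence if every compact $K\subset Z$ can be deformed in $Z$ into $Z'$ by a homotopy that keeps $K\cap Z'$ inside $Z'$.

## 2. Positive metrics

Let $(M,g)$ be a compact Riemannian manifold of dimension $m\ge3$, with smooth and possibly empty boundary. Let $R$ be its scalar curvature, $\nu$ the outward unit normal, and $H$ the mean curvature of the boundary. The Euclidean unit ball has $H=m-1$. With $a=4(m-1)/(m-2)$, put

$$
L=-a\Delta+R,\qquad B=a\,\partial_\nu+2H,
$$

$$
Q_g(u)=\int_M\bigl(a|du|^2+Ru^2\bigr)+2\int_{\partial M}Hu^2 .
$$

For $\tilde g=w^{4/(m-2)}g$, the conformal transformation laws are

$$
R_{\tilde g}=w^{-\frac{m+2}{m-2}}L_gw,\qquad
2H_{\tilde g}=w^{-\frac m{m-2}}B_gw,\qquad
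Q_{\tilde g}(u)=Q_g(wu).\tag{1}
$$

Write $\|u\|$ for the $W^{1,2}$ norm defined by any fixed metric. Call $(M,g)$ **positive** if there is $\kappa>0$ with $Q_g(u)\ge\kappa\|u\|^2$ for all $u\in W^{1,2}(M)$. Three properties follow directly.

* **(P1)** Positivity is invariant under diffeomorphisms and conformal changes. It is an open condition, and one $\kappa$ serves for any compact set of positive metrics.
* **(P2)** If $R>0$ and $H\ge0$, then $g$ is positive. Hence Euclidean balls and concentric Euclidean annuli are positive, being conformal to hemispheres and round cylinders.
* **(P3)** If a closed hypersurface in the interior cuts $M$ into positive pieces, then $M$ is positive. Indeed, the two boundary terms along the cut cancel, so $Q_g$ is the sum of the forms of the pieces.

**Lemma 1.** *If some smooth $w>0$ satisfies $Lw>0$ and $Bw\ge0$, then $g$ is positive. Conversely, for positive $g$ the problem $Lw=1$, $Bw=0$ has a unique solution $w_g$. It is smooth and strictly positive, and depends continuously on $g$.*

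*Proof.* The first claim follows from (1), (P1) and (P2). For the converse, the Lax–Milgram lemma and elliptic estimates give existence, uniqueness, smoothness and continuity.

Testing the equation against $v=\min(w_g,0)$ gives $Q_g(v)=\int v\le0$. So $v=0$, that is, $w_g\ge0$. At a zero of $w_g$ we would have $dw_g=0$, using $Bw_g=0$ if the zero is on the boundary. Then $\Delta w_g\ge0$ there, contradicting $Lw_g=1$. ∎

**Lemma 2.** *For closed $M$, the map $\Psi(g)=w_g^{4/(m-2)}g$ is a homeomorphism from the space of positive metrics onto $\mathcal R^+(M)$. It commutes with pullback by diffeomorphisms.*

*Proof.* Let $h=w^{4/(m-2)}g$. By (1), the equation $L_gw=1$ is equivalent to $R_h=w^{-(m+2)/(m-2)}$. Hence $\Psi(g)$ is psc, and $h\mapsto R_h^{4/(m+2)}h$ is a continuous inverse of $\Psi$. Uniqueness of $w_g$ gives the last claim. ∎

The next two lemmas allow us to flatten a positive metric near a point and to cut small holes where it is flat.

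**Lemma 3 (flattening).** *Let $y$ be a chart centred at an interior point. Let $K$ be a compact set of positive metrics with $g_{ij}(0)=\delta_{ij}$. Fix a smooth $\chi:\mathbb R^m\to[0,1]$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. For all small $\varepsilon>0$, the metrics*

$$
g_s=g+s\,\chi(y/\varepsilon)\,(dy^2-g),\qquad g\in K,\quad 0\le s\le1,
$$

*are positive.*

*Proof.* All estimates are uniform in $g$ and $s$. The tensor $g_s-g$ is supported in $V=\{|y|\le2\varepsilon\}$, and its derivatives of order $j=0,1,2$ are $O(\varepsilon^{1-j})$. Thus $R_{g_s}=O(\varepsilon^{-1})$. The Hölder and Sobolev inequalities give

$$
\int_Vu^2\le C\operatorname{vol}(V)^{2/m}\|u\|^2.\tag{2}
$$

Therefore

$$
|Q_{g_s}(u)-Q_g(u)|\le C\varepsilon\int_V|du|^2+C\varepsilon^{-1}\int_Vu^2\le C'\varepsilon\|u\|^2 .
$$

Take $C'\varepsilon<\kappa$. ∎

**Lemma 4 (holes).** *Let $y$ be a chart with domain $U\subset\operatorname{int}M$. Let $g$ be positive and equal to $dy^2$ on $U$, and let $p_1,\dots,p_k\in U$ be distinct. There is $\rho>0$ such that deleting open balls of any radii $r_i\in(0,\rho]$ about the $p_i$ leaves a positive manifold. One $\rho$ serves for any compact family of such data $(g,p_1,\dots,p_k)$.*

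*Proof.* Choose $\chi\in C_c^\infty(U)$, nonnegative and equal to $1$ near the compact set of all centres in the family. Away from the centres, put

$$
w=Cw_g+\chi\sum_i|y-p_i|^{2-m}>0.
$$

The sum is harmonic, so $L$ of the second term is supported in $\operatorname{supp}d\chi$ and is uniformly bounded. Fix $C$ so large that $Lw>0$.

On $\partial M$ we have $Bw=0$. On the boundary of a hole of radius $r$, we have $\nu=-\partial_r$ and $H=-(m-1)/r$. There,

$$
Bw=\bigl(a(m-2)-2(m-1)\bigr)r^{1-m}+O(r^{-1})=2(m-1)r^{1-m}+O(r^{-1}),
$$

uniformly in the family. Since $m\ge3$, this is positive for small $r$. Apply Lemma 1. ∎

## 3. The operad and its action

Let $D\subset\mathbb R^n$ be the closed unit disc. An element of $\mathcal D(k)$ is a tuple $c=(c_1,\dots,c_k)$ of maps $c_i(x)=p_i+r_ix$, with $r_i>0$, such that the discs $c_i(D)$ lie in $D$ and have disjoint interiors. The operad structure is composition of maps.

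Define $\mathcal P(k)\subset\mathcal D(k)$ by two conditions:

* the closed discs $c_i(D)$ are disjoint and lie in $\operatorname{int}D$;
* the complement $D_c=D\setminus\bigcup_i\operatorname{int}c_i(D)$ is positive in the Euclidean metric.

We also include the identity in $\mathcal P(1)$. By (P2), $\mathcal P(0)$ is a point and $\mathcal P(1)$ contains every dilation $\lambda_t(x)=tx$ with $0<t\le1$.

Regard metrics on $\mathbb R^n$ as functions with values in positive definite matrices. The constant function $I$ is the Euclidean metric. Define

$$
X=\{\,g:\ g(x)=I\text{ for }|x|\ge1,\ \text{and }(D,g)\text{ is positive}\,\}.
$$

By (P1), subtracting $I$ identifies $X$ with an open subset of the Fréchet space of smooth symmetric matrix functions supported in $D$. By (P2), $I\in X$. Set

$$
c(g_1,\dots,g_k)=I+\sum_i(g_i-I)\circ c_i^{-1}.\tag{3}
$$

This function equals $g_i\circ c_i^{-1}$ on $c_i(D)$ and equals $I$ elsewhere.

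**Proposition 5.** *$\mathcal P$ is a suboperad of $\mathcal D$, and (3) is an action of $\mathcal P$ on $X$. Each inclusion $\mathcal P(k)\subset\mathcal D(k)$ is a weak equivalence.*

*Proof.* The definition of $\mathcal P$ is invariant under permutations. The complement of a composite $c\circ(d_1,\dots,d_k)$ is glued from $D_c$ and rescaled copies of the $D_{d_i}$, where identity operations contribute no piece. It is positive by (P3). So $\mathcal P$ is a suboperad.

Formula (3) is the usual little discs action on functions that are constant outside $D$. It is continuous in the $C^\infty$ topology and satisfies the operad identities. For $c\in\mathcal P(k)$ and $g_i\in X$, the disc with metric (3) is glued from $D_c$ and copies of $(D,r_i^2g_i)$. It is positive by (P3), so the action preserves $X$.

Finally, shrink the little discs about their centres by $c\mapsto c\circ(\lambda_t,\dots,\lambda_t)$. This homotopy preserves $\mathcal P(k)$, because $\mathcal P$ is a suboperad containing $\lambda_t$. By Lemma 4 for the Euclidean disc, it carries any compact subset of $\mathcal D(k)$ into $\mathcal P(k)$ once $t$ is small. Apply the compression criterion. ∎

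## 4. Comparison with $\mathcal R^+(S^n)$

Identify $S^n$ with $\mathbb R^n\cup\{\infty\}$ by stereographic projection. At $\infty$ use the chart $y=x/|x|^2$, so that $dy^2=|x|^{-4}dx^2$. Fix a smooth radial function $\varphi>0$ on $\mathbb R^n$ with $\varphi=|x|^{-4}$ for $|x|\ge1$. If $g$ is a metric on $\mathbb R^n$ equal to $I$ outside a compact set, then $\hat g=\varphi g$ extends to $S^n$ and equals $dy^2$ near $\infty$.

Let $Y$ be the space of positive metrics on $S^n$. For $g\in X$, the sphere $(S^n,\hat g)$ is glued from $(D,\varphi g)$ and the Euclidean ball $\{|y|\le1\}$, so it is positive. Thus $g\mapsto\hat g$ identifies $X$ with a subspace $\hat X\subset Y$.

**Proposition 6.** *The inclusion $\hat X\subset Y$ is a homotopy equivalence.*

*Proof.* By Palais's theorem it suffices to check the compression criterion. We deform a compact set $K\subset Y$ in three steps.

*Step 1: normalise at $\infty$.* View $S^n$ as the unit sphere in $\mathbb R^n\oplus\mathbb R$, with $\infty=(0,1)$. For a positive definite matrix $T$, the diffeomorphism

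$$
F_T(v)=\frac{(T\oplus1)v}{|(T\oplus1)v|}
$$

fixes $\infty$ and has derivative $T$ there in the chart $y$. If $h\in K$ has matrix $S$ at $y=0$, pull it back by $F_{S^{-t/2}}$ for $0\le t\le1$. At the end its matrix at $y=0$ is $I$. This homotopy fixes the points of $\hat X$.

*Step 2: flatten.* Apply the homotopy of Lemma 3 to the resulting compact family, with $\varepsilon<1/2$. This also fixes the points of $\hat X$. Every metric in the family now has the form $\hat g$, where $g=I$ for $|x|\ge1/\varepsilon$.

*Step 3: shrink.* By Lemma 4 there is $\rho<\varepsilon$ such that deleting $\{|y|<\rho\}$ leaves all these metrics positive. By conformal invariance, each $(\{|x|\le1/\rho\},g)$ is positive.

Put $g_t(x)=g(x/t)$ and let $t$ decrease from $1$ to $\rho$. The metric $\hat g_t$ is conformal to the pullback of $\hat g$ by the Möbius transformation $x\mapsto x/t$, so it lies in $Y$. If $g\in X$, then $g_t=\lambda_t(g)$ stays in $X$ by Proposition 5. At the end, $g_\rho=I$ for $|x|\ge1$, and $(D,g_\rho)$ is a rescaled copy of $(\{|x|\le1/\rho\},g)$. Hence $g_\rho\in X$. ∎

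By Lemma 2 and Proposition 6, the map

$$
\iota:X\longrightarrow\mathcal R^+(S^n),\qquad \iota(g)=\Psi(\hat g),
$$

is an embedding and a homotopy equivalence. Its image is the subspace in the Theorem. Together with Proposition 5, this proves the Theorem's opening assertions.

**Proof of (a).** By Lemma 4, choose $b\in\mathcal P(2)$ with centres $(\pm\tfrac12,0,\dots,0)$ and equal radii. Define $g\cdot g'=b(g,g')$.

Each $\mathcal D(k)$ is path connected, being homotopy equivalent to the configuration space of $k$ points in $\mathbb R^n$. Hence each $\mathcal P(k)$ is path connected. Paths in $\mathcal P(1)$, $\mathcal P(2)$ and $\mathcal P(3)$ give, respectively, the homotopies

$$
g\cdot I\simeq g\simeq I\cdot g,\qquad
g\cdot g'\simeq g'\cdot g,\qquad
(g\cdot g')\cdot g''\simeq g\cdot(g'\cdot g'').
$$

The psc metric $\iota(I)$ has the form $w^{4/(n-2)}g_\circ$, where $g_\circ$ is the unit round metric. By (1), interpolating linearly from $w$ to $1$ gives an isotopy to $g_\circ$. ∎

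**Proof of (b).** Since $\mathcal P(k)$ is path connected, every operation $c\in\mathcal P(k)$ induces the $k$-fold product on $\pi_0X$. So the unit component and the union of the invertible components are both $\mathcal P$-spaces. In each case $\pi_0$ is a group, and the recognition principle applies. ∎

## 5. Inverses

We first show that a positive metric on a cylinder with psc boundary values is enough to produce a concordance.

**Lemma 7.** *Let $(M^m,G)$ be positive, and suppose its boundary metric $h$ is psc. Then $h$ extends to a psc metric on $M$ that is a product near the boundary.*

*Proof. Making a product collar.* On a thin collar $V=\partial M\times[0,\varepsilon]$, write $G=dt^2+h_t$. Put $A=\frac12\partial_th_t$ and $\mu=\operatorname{tr}_{h_t}A$. Then

$$
R_G=R_{h_t}-2\partial_t\mu-\mu^2-|A|^2,\qquad
\partial_t(d\mathrm{vol}_{h_t})=\mu\,d\mathrm{vol}_{h_t},\qquad
H=-\mu|_{t=0}.
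$$

Integrate $\partial_t\mu$ by parts. The term at $t=0$ cancels the boundary term of $Q_G$, so $V$ and $\partial M$ together contribute

$$
\int_V\Bigl(a|du|^2+4\mu u\,\partial_tu+(R_{h_t}+\mu^2-|A|^2)u^2\Bigr)-2\int_{t=\varepsilon}\mu u^2
$$

to $Q_G(u)$.

Replace $h_t$ by $h_{\tau(t)}$, where $\tau:[0,\varepsilon]\to[0,\varepsilon]$ is smooth, vanishes near $0$, equals $t$ near $\varepsilon$, and satisfies $|\tau'|\le2$. The last integral is unchanged. The metric changes by $O(\varepsilon)$, while $A$, $\mu$ and $R_{h_t}$ stay bounded independently of $\varepsilon$. By (2), applied to this $V$, the form changes by at most

$$
C\varepsilon\|u\|^2+C\int_V\bigl(|u||du|+u^2\bigr)\le C'\varepsilon^{1/m}\|u\|^2.
$$

For small $\varepsilon$, the new metric is therefore positive. It is a product near $\partial M$.

*Making the scalar curvature positive.* Attach the cylinder $(\partial M\times[0,\infty),\,h+dt^2)$, and again call the metric $G$. Since $R_h>0$, the form $Q_G$ is coercive on $W^{1,2}$ of the enlarged manifold. Choose a smooth $F>0$ equal to $R_G$ outside a compact set. By Lax–Milgram, solve $Lv=F-R_G$ with $v\in W^{1,2}$.

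Far along the cylinder, $Lv=0$. Since $v\in L^2$, interior elliptic estimates show that $v\to0$ in $C^2$ at infinity. The function $w=1+v$ satisfies $Lw=F>0$, and $\min(w,0)$ has compact support. The argument of Lemma 1 gives $w>0$.

Cut off $v$ on $\partial M\times[T,T+1]$, using a translate of a fixed cutoff function. For large $T$ the inequalities $w>0$ and $Lw>0$ persist, because $\min R_h>0$. Now $w^{4/(m-2)}G$ is psc and equals $h+dt^2$ beyond $T+1$. Truncate at $T+2$. ∎

Let $\sigma$ be the reflection $x_1\mapsto-x_1$ of $\mathbb R^n$ and of $S^n$.

**Proposition 8.** *Every $\sigma$-invariant psc metric $h$ on $S^n$ is concordant to the round metric.*

*Proof.* We fill in the sphere by rotating one hemisphere about the equator, as one spins a knot.

Let $E$ be the equator fixed by $\sigma$, and let $N$ be the hemisphere $x_1\ge0$. Let $s$ be the signed $h$-distance from $E$, nonnegative on $N$. Near $E$ we have $h=ds^2+h_s$ with $h_{-s}=h_s$. In particular $|\Delta s|\le C|s|$ there.

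For small $\varepsilon$, define a smooth odd function $f$ by $f(0)=0$ and

$$
f'(s)=\exp\Bigl(-\frac{s^2}{\varepsilon^2-s^2}\Bigr)\ \text{ for }|s|<\varepsilon,
\qquad f'(s)=0\ \text{ otherwise}.
$$

For $s\ge0$ we have $f''\le-2\varepsilon^{-2}sf'$. Regard $f=f(s)$ as a function on $N$. It is positive off $E$, and for small $\varepsilon$,

$$
\Delta f=f''+f'\Delta s\le(C-2\varepsilon^{-2})\,sf'\le0 .
$$

Write $S^{n+1}\subset\mathbb C\times\mathbb R^n$ with coordinates $(z,v)$, so that $S^n=\{z\in\mathbb R\}$, $N=\{z\ge0\}$ and $E=\{z=0\}$. Put $q(z,v)=(|z|,v)\in N$ and $\theta=\arg z$. On $S^{n+1}\setminus E$ define

$$
G=q^*h+(f\circ q)^2d\theta^2 .
$$

This metric extends smoothly over $E$. Indeed, $s$ is odd under $\sigma$, and the nearest-point projection to $E$ is even. A smooth even function of a variable is a smooth function of its square, so $se^{i\theta}$ and this projection give smooth tubular coordinates on $S^{n+1}$. In them $G=ds^2+f(s)^2d\theta^2+h_s$. This is smooth because $h_s$ is even, $f$ is odd and $f'(0)=1$.

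The warped product formula gives

$$
R_G=R_h-2\frac{\Delta f}{f}\ge\min R_h>0
$$

off $E$, and the lower bound holds on $E$ by continuity. Consider the disc $\{\operatorname{Im}z\ge0\}$. Its boundary is $(S^n,h)$, which is totally geodesic because it is the fixed set of the isometry $z\mapsto\bar z$. So this disc is positive, by (P2).

Choose a chart at an interior point with $G_{ij}(0)=\delta_{ij}$. Flatten $G$ there by Lemma 3, and remove a small ball by Lemma 4. By the disc theorem, the result is a positive metric on $S^n\times[0,1]$ with boundary values $h$ and $r^2g_\circ$. A conformal change near the second boundary makes $r=1$. Lemma 7 now gives the concordance. ∎

**Proof of (c).** For $g\in X$, let $\bar g=\sigma^*g\in X$ be its mirror image. The reflection $\sigma$ exchanges the two discs of $b$, so $g\cdot\bar g$ is $\sigma$-invariant. The map $\iota$ commutes with $\sigma^*$, because $\varphi$ is radial and $\Psi$ commutes with pullbacks. Apply Proposition 8 to $\iota(g\cdot\bar g)$. ∎

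**Proof of (d).** By (c) and $(C_n)$, the metric $\iota(g\cdot\bar g)$ lies in the round component, as does $\iota(I)$. Since $\iota$ is bijective on $\pi_0$, the class of $\bar g$ is inverse to that of $g$. Every component is therefore invertible, and (b) applies to all of $\mathcal R^+(S^n)$. ∎
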